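\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\g}{\nabla}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sqn}[1]{\|#1\|^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Prox}{Prox}
\allowdisplaybreaks

\title{Optimal Algorithms for Decentralized Optimization Over Time-Varying Networks With a Smooth and Strongly Convex Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

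\begin{document}
\maketitle

\begin{abstract}
We study the minimization of an average of functions held by the nodes of a time-varying network with condition number $\chi$. Only the average is assumed to be $L$-smooth and $\mu$-strongly convex. The local functions have $M$-Lipschitz gradients and may be nonconvex. With $\kappa=L/\mu$, we show that $\cO(\sqrt\kappa\log\frac1\epsilon)$ gradient evaluations per node and $\cO(\chi\sqrt\kappa\log\frac{2M}{L}\log\frac1\epsilon)$ communication rounds suffice, with one vector sent per round. {\em Both bounds are optimal.} They extend the rates of \citet{kovalev2021} from the local to the global condition number, and they remove the term $\log\kappa$ from the best previous communication bound, as conjectured by \citet{ye2023}. For convex local functions our algorithm is deterministic. For nonconvex ones it uses shared random bits, and the bounds hold in expectation. On fixed networks $\chi$ improves to $\sqrt\chi$.
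\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{eq:main}
\min_{x\in\R^d} f(x),\qquad f(x)=\frac1n\sum_{i=1}^n f_i(x).
\end{equation}
The function $f_i$ is known only to node $i$ of a network. Nodes exchange vectors with their current neighbors, and the links may be different in every round.

\subsection{Local and Global Condition Numbers}

Suppose that {\em every} $f_i$ is smooth and strongly convex, and let $\kappa_{\rm loc}$ be the ratio of the largest smoothness constant to the smallest strong convexity constant. \citet{kovalev2021} proved that the optimal complexities are then $\sqrt{\kappa_{\rm loc}}\log\frac1\epsilon$ local computation rounds and $\chi\sqrt{\kappa_{\rm loc}}\log\frac1\epsilon$ communication rounds.

A centralized method depends only on the condition number $\kappa$ of $f$. This number can be far smaller than $\kappa_{\rm loc}$, which is infinite as soon as one local function fails to be strongly convex. \citet{scaman2017} asked whether decentralized methods can depend on $\kappa$ as well. The algorithm {\sf Mudag} of \citet{ye2023} does so, at the price of a factor $\log\frac ML+\log\kappa$ in communication, where $M$ and $L$ are the local and global smoothness constants. The first term is necessary \citep{yarmoshik2026}. \citet{ye2023} conjectured that the second can be removed.

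\subsection{Contributions}

We close this gap; see Table~\ref{tbl}.
\begin{enumerate}
\item {\bf Convex local functions.} A simple deterministic method attains the lower bounds when each $f_i$ is convex (Theorem~\ref{thm:convex}). The case $M=L$ contains the primal upper bound of \citet{kovalev2021}.
\item {\bf Nonconvex local functions.} Our main result, Theorem~\ref{thm:main}, attains the same bounds {\em with no convexity assumption on the $f_i$}, by a randomized method. Its version for fixed networks (Corollary~\ref{cor:fixed}) is the bound conjectured by \citet{ye2023}.
\end{enumerate}
The matching lower bound is due to \citet{yarmoshik2026}. We include a short alternative proof in our parametrization (Theorem~\ref{thm:lower}), so that optimality can be checked within this paper.

\begin{table}[t]
\caption{Complexity of \eqref{eq:main} over time-varying networks, with the factor $\log\frac1\epsilon$ omitted. The notation $\tilde\cO$ hides further logarithms. {\sf Mudag} was analyzed on fixed networks, with $\sqrt\chi$ in place of $\chi$.}\label{tbl}
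\centering\footnotesize
\begin{tabular}{llll}
\toprule
\bf Algorithm & \bf Local functions & \bf Computation & \bf Communication\\
\midrule
\multicolumn{4}{c}{\bf Known Results}\\
{\sf ADOM+} \citep{kovalev2021} & strongly convex & $\cO(\sqrt{\kappa_{\rm loc}})$ & $\cO(\chi\sqrt{\kappa_{\rm loc}})$\\
{\sf Acc-GT} \citep{li2024} & strongly convex & $\cO(\sqrt{\kappa_{\rm loc}})$ & $\cO(\chi\sqrt{\kappa_{\rm loc}})$\\
{\sf WAVE-STM} \citep{dvinskikh2026} & convex & $\tilde\cO(\sqrt{M/\mu})$ & $\tilde\cO(\chi\sqrt{M/\mu})$\\
{\sf Mudag} \citep{ye2023} & nonconvex & $\cO(\sqrt\kappa)$ & $\cO(\chi\sqrt\kappa\,(\log\frac{2M}L+\log\kappa))$\\
\midrule
\multicolumn{4}{c}{\bf New Results}\\
Theorem~\ref{thm:convex} (deterministic) & convex & $\cO(\sqrt\kappa)$ & $\cO(\chi\sqrt\kappa\log\frac{2M}L)$\\
Theorem~\ref{thm:main} (randomized) & nonconvex & $\cO(\sqrt\kappa)$ & $\cO(\chi\sqrt\kappa\log\frac{2M}L)$\\
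\midrule
Lower bounds (see Theorem~\ref{thm:lower}) & convex & $\Omega(\sqrt\kappa)$ & $\Omega(\chi\sqrt\kappa\log\frac{2M}L)$\\
\bottomrule
\end{tabular}
\end{table}

{\bf Related Work.} On fixed networks, optimal rates in terms of $\kappa_{\rm loc}$ were obtained by \citet{scaman2017} and \citet{kovalev2020}. The bounds of \citet{tian2022} and \citet{dvinskikh2026} use the strong convexity of $f$ alone, but contain extra logarithms. According to \citet{yarmoshik2026}, a lower bound $\Omega(\sqrt{\chi\kappa}\log\frac ML\log\frac1\epsilon)$ for fixed networks was announced in a 2026 note (their reference KovKupRog26), which we know only through their account.

Our methods use several known tools: Nesterov's acceleration \citep{nesterov2004}, gradient tracking \citep{nedic2017}, the accelerated proximal step of \citet{monteiro2013} with damping as in \citet{carmon2022}, control variates \citep{johnson2013}, and debiasing by a randomly truncated telescoping sum \citep{rhee2015,asi2021}. In the convex case we absorb the tracking error into Bregman divergences, in the spirit of \citet{li2024}. To our knowledge, the hierarchy of guides in Section~\ref{sec:main} is new.

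\section{Notation and Assumptions}

\subsection{Objective Functions}

We assume that $f$ is $L$-smooth and $\mu$-strongly convex, and that each $\g f_i$ is $M$-Lipschitz with $M\ge L$. We write $\kappa=L/\mu$, and $x^*$ and $f^*$ for the minimizer and the minimum of $f$.

Let $\cV=\{1,\dots,n\}$. For $u\in(\R^d)^\cV$ put
\[
\bar u=\frac1n\sum_i u_i,\qquad \sqn u=\frac1n\sum_i\sqn{u_i},\qquad \mP u=u-\bar u,\qquad \g F(u)=(\g f_i(u_i))_{i\in\cV}.
\]
Here and below we identify $a\in\R^d$ with $(a,\dots,a)$, which preserves the norm. The {\em heterogeneity} at $a\in\R^d$ is
\[
Z(a)=\g F(a)-\g f(a)=\mP\g F(a).
\]
Both $\g F$ and $Z$ are $M$-Lipschitz. An output $x\in(\R^d)^\cV$ is {\em $\epsilon$-accurate} if $\E\sqn{x-x^*}\le\epsilon$. Our algorithms start at $0$, and the initial error enters through
\[
R^2=\mu^{-1}\big(100(f(0)-f^*)+LM^{-2}\sqn{Z(0)}\big).
\]

\subsection{Gossip Matrices}\label{sec:gossip}

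We use the network model of \citet{kovalev2021}. Round $q=0,1,\dots$ has a graph on $\cV$ and a matrix $\mW(q)\in\R^{n\times n}$ whose off-diagonal support is the edge set of that graph. All row sums and column sums of $\mW(q)$ are zero, and
\begin{equation}\label{eq:chi}
\sqn{x-\mW(q)x}\le(1-\chi^{-1})\sqn x\qquad\text{whenever }\textstyle\sum_ix_i=0.
\end{equation}
The matrices need not be symmetric. The sequence is arbitrary, but does not depend on the random bits of the algorithm. The nodes know $L,\mu,M,\chi$. In our algorithms, a communication round multiplies a single element of $(\R^d)^\cV$ by $\mW(q)$.

\subsection{Multi-consensus Procedure}

For $0<r\le\frac12$, let $\Mix_r(u)$ be the result of applying $\mI-\mW(q)$ to $u$ in each of the next $\lceil2\chi\ln\frac{M}{rL}\rceil$ rounds. This takes $\cO(\chi\log\frac{2M}L\log\frac1r)$ rounds. Each call is a linear map that fixes $\R^d$, preserves the mean, and satisfies
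\begin{equation}\label{eq:mix}
\norm{\mP\Mix_r(u)}\le (rL/M)\norm{\mP u}.
\end{equation}
In particular it is nonexpansive. Our proofs use no other property of the network.

\section{Lower Complexity Bounds}

\subsection{First-order Decentralized Algorithms}

We recall the class considered by \citet{kovalev2021}. Each node has a memory, initially $\{0\}$, and outputs one of its elements. A local computation round may add the span of the stored points and of the values of $\g f_i$ and $\g f_i^*$ at them, where $f_i^*$ is the Fenchel conjugate. A communication round may add the span of the memories of the node and its neighbors. We allow randomization, provided that every realization follows these rules. As usual, the hard instance is defined on $\ell_2$.

\subsection{Statement of the Bounds}

\begin{theorem}[cf.\ \citealp{yarmoshik2026}]\label{thm:lower}
Let $\chi\ge10$ and $M\ge L\ge2\mu>0$. There are gossip matrices and convex functions $f_i\colon\ell_2\to\R$ that satisfy our assumptions and have the following property. For $\epsilon\le\exp(-22)\sqn{x^*}$, a first-order decentralized algorithm with an $\epsilon$-accurate output uses, in expectation,
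\[
\Omega\Big(\sqrt\kappa\log\frac{\sqn{x^*}}\epsilon\Big)\quad\text{and}\quad\Omega\Big(\chi\sqrt\kappa\log\frac{2M}L\log\frac{\sqn{x^*}}\epsilon\Big)
\]
local computation rounds and communication rounds, respectively.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It splits Nesterov's function between two groups of nodes, as in \citet{scaman2017}. One group is a fraction of order $L/M$ of the network. Every graph is a union of two cliques, and their overlap moves so that the set of informed nodes grows by a factor $1+\cO(1/\chi)$ per round.

\section{Optimal Algorithm for Convex Local Functions}\label{sec:convex}

In the descriptions and analyses of the algorithms we divide all functions by $L$, so that $L=1\le M$.

\subsection{Epochs and Momentum Steps}

Both algorithms run in epochs. An epoch updates a point $x\in(\R^d)^\cV$ and a {\em shift} $c\in(\R^d)^\cV$ with $\bar c=0$, which estimates $Z(\bar x)$. Initially $x=c=0$. We will show that each epoch halves
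\[
\Psi(x,c)=f(\bar x)-f^*+\tfrac1{100}\delta(x,c)^2,\qquad \delta(x,c)=\norm{\mP x}+M^{-1}\norm{c-Z(\bar x)}.
\]
Since $\sqn{x-x^*}\le100\Psi(x,c)/\mu$, after $k$ epochs the squared error is then at most $2^{-k}R^2$.

Fix an integer $N\ge8\sqrt\kappa$. Within an epoch, time $t$ runs from $0$ to $3N$, and the nodes keep a velocity $v$, initially zero. A {\em step} at time $t$ has a length $s$ and a look-ahead $T$, where $1\le s\le T\le3N-t$. It takes a point $y$ with $\bar y=\bar x+T\bar v$, a point $x^+$ and a gradient estimate $G$. It advances time by $s$ and replaces $(x,v)$ by
\begin{equation}\label{eq:step}
x'=x+\gamma(x^+-x),\qquad v'=v-\frac{N^3s}{4\tau\tau'^2}\,G-\frac{\gamma}{\tau'}(x^+-y),
\end{equation}
where $\gamma=s/T$, $\tau=4N-t$ and $\tau'=\tau-s$.

\subsection{Algorithm Design and Convergence}

For convex $f_i$, it is enough to combine unit steps with gradient tracking.

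\begin{algorithm}[H]
\caption{One epoch for convex local functions ($N=\lceil8\sqrt\kappa\rceil$, $r=1/25$)}\label{alg:convex}
\begin{algorithmic}[1]
\State {\bf input:} $x,c$; set $v=0$
\For{$t=0,\dots,3N-1$}
\State $y=\Mix_r(x+v)$, \ $v=\Mix_r(v)$
\State $G=\Mix_r(\g F(y)-c)$, \ $c=\g F(y)-G$
\State update $(x,v)$ by \eqref{eq:step} with $s=T=1$ and $x^+=y-G$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:convex}
Let every $f_i$ be convex, and let $\epsilon\le R^2/2$. Repeating Algorithm~\ref{alg:convex} gives an $\epsilon$-accurate solution after
\begin{equation}\label{eq:bounds}
\cO\Big(\sqrt\kappa\log\frac{R^2}\epsilon\Big)\quad\text{and}\quad\cO\Big(\chi\sqrt\kappa\log\frac{2M}L\log\frac{R^2}\epsilon\Big)
\end{equation}
gradient evaluations per node and communication rounds, respectively.
\end{theorem}

The proof is in Appendix~\ref{app:convex}.

\section{Optimal Algorithm for Nonconvex Local Functions}\label{sec:main}

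\subsection{Guides}

We first describe the idea informally. Convexity of the $f_i$ helps Algorithm~\ref{alg:convex} in two ways. It bounds the change of the local gradients by a quantity that the method dissipates. It also makes the linearizations at the disagreeing points $y_i$ into a valid lower model of $f$. Without it, the local gradients can change by $M\norm v$ in every step, and $\norm v$ can exceed $\norm{\g f}$ by a power of $\kappa$. Averaging out such a change costs $\log\kappa$.

We avoid this cost by predicting the heterogeneity. A {\em block} of length $T$ begins with a proximal step from the point $x+Tv$. This step is damped enough to need only $o(T)$ work. Its output $x^+$ defines a segment $[x,x^+]$ that the next $T$ iterates follow closely. By convexity of $f$ alone, the variation of $\g f$ along the segment is controlled by a Bregman divergence that the damped step has just dissipated. It therefore suffices to estimate $\g f$ at a few {\em anchors} on the segment. Each node can then approximate its component of $Z$ anywhere on the segment with one local gradient and no communication. We call these approximations the {\em guide} of the block.

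The rest of the block is split into shorter blocks, which use this guide and build their own. The overheads of the levels form a convergent series. Finally, a randomized telescoping sum over the levels makes the gradient estimate unbiased, which restores a valid lower model in expectation.

\subsection{Algorithm Design and Convergence}

Let $T_0=1$, let $T_1$ be the eighth power of a sufficiently large absolute integer constant, and put
\[
T_{l+1}=T_l^{32},\quad r_l=T_l^{-6}\quad(l\ge1),\qquad s_l=T_l^{3/4},\quad p_l=T_l^{1/8},\quad\lambda_l=s_lT_l\quad(l\ge0).
\]
Let $J$ be the largest index with $T_J\le8\sqrt\kappa$, and let $N$ be the least multiple of $T_J$ with $N\ge8\sqrt\kappa$. Then $N\le16\sqrt\kappa$ and $N\le T_{J+1}$.

We use two subroutines. The first estimates $\g f(\bar u)$ with the help of a shift $c$:
\[
\Grad_r(u,c)=\Mix_r\big(\g F(\Mix_r(u))-c\big).
\]
The second, $\Prox_r(y,\lambda,c)$, is Nesterov's method for a proximal problem. With $\alpha=(2\lambda)^{-1/2}$, it starts from $w=z=y$, repeats
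\begin{equation}\label{eq:prox}
u=\frac{w+\alpha z}{1+\alpha},\quad q=\Grad_r(u,c)+\frac{u-y}\lambda,\quad w=u-\frac q2,\quad z=(1-\alpha)z+\alpha u-\alpha\lambda q
\end{equation}
$\lceil6\sqrt\lambda\ln(35\lambda^2)\rceil$ times, and returns $w$.

In Algorithm~\ref{alg:main}, the pair $(x,v)$ is shared by all calls of \textsc{Block}. The integers $\Lambda$ are independent and common to all nodes. They do not depend on the functions, so they can be drawn in advance.

\begin{algorithm}[t]
\caption{One epoch for general local functions}\label{alg:main}
\begin{algorithmic}[1]
\State {\bf input:} $x,c$; set $v=0$, and $b_{l,t}=x$, $c_{l,t}=c$ for all $l>J$ and $0<t\le3N$
\State {\bf for} $t=0,T_J,\dots,3N-T_J$ {\bf do} \Call{Block}{$J,t$}
\State $x=\Mix_{r_{J+1}}(x)$, \ $c=\g F(x)-\Mix_{r_{J+1}}(\g F(x)-c)$\label{ln:sync}
\Statex
\Procedure{Block}{$j,t_0$}\Comment{$T=T_j$, $s=s_j$, $p=p_j$, $r=r_{j+1}$, $t_1=t_0+T$}
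\State $x=\Mix_r(x)$, \ $v=\Mix_r(v)$, \ $y=x+Tv$\label{ln:mix}
\State $x^+=\Prox_r(y,\lambda_j,c_{j+1,t_1})$
\State draw $\Lambda\ge j+1$ with $\Pr(\Lambda\ge l)=1/T_{l-2}$ for all $l\ge j+2$
\State {\bf for} $l=j+1,\dots,\Lambda$ in this order {\bf do} $G_l=\Grad_{r_l}(x^+,c_{l,t_1})$
\State $G=G_{j+1}+\sum_{l=j+2}^{\Lambda}T_{l-2}(G_l-G_{l-1})$
\If{$j\ge1$}\Comment{build the guide for $t_0+s<t\le t_1$}
\State $\tilde x=\Mix_r(x^+)$, \ $b_{j,t}=x+\frac{t-t_0}T(\tilde x-x)$
\State $h_t=\Grad_r(b_{j,t},c_{j+1,t})$ at the anchors $t=t_0+s+p,\ t_0+s+2p,\ \dots,\ t_1$
\State $c_{j,t}=\g F(b_{j,t})-h_{\hat t}$, where $\hat t$ is the first anchor $\ge t$\Comment{evaluated on demand}
\EndIf
\State update $(x,v)$ by \eqref{eq:step} at time $t_0$
\State {\bf if} $j\ge1$ {\bf then for} $t=t_0+s,\ t_0+s+T_{j-1},\ \dots,\ t_1-T_{j-1}$ {\bf do} \Call{Block}{$j-1,t$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

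\begin{theorem}[Main theorem]\label{thm:main}
Let $f$ be $L$-smooth and $\mu$-strongly convex, let every $\g f_i$ be $M$-Lipschitz, and let $\epsilon\le R^2/2$. Repeating Algorithm~\ref{alg:main} gives an $\epsilon$-accurate solution, and the expected numbers of gradient evaluations per node and of communication rounds are bounded as in \eqref{eq:bounds}.
\end{theorem}

The proof is in Appendix~\ref{app:main}. By Theorem~\ref{thm:lower}, both bounds are optimal for $\chi\ge10$, $\kappa\ge2$ and small $\epsilon$.

\begin{corollary}\label{cor:fixed}
Suppose that $\mW(q)=\mW$ is fixed and symmetric, and that its eigenvalues on zero-sum vectors lie in $[1/\chi,1]$. Then Theorems~\ref{thm:convex} and~\ref{thm:main} hold with $\sqrt\chi$ in place of $\chi$.
\end{corollary}
\begin{proof}
Implement $\Mix_r$ by a Chebyshev polynomial in $\mW$, as in \citet{scaman2017}. Degree $\cO(\sqrt\chi\log\frac M{rL})$ suffices for \eqref{eq:mix}.
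\end{proof}

\subsection{Comparison with Mudag \citep{ye2023}}

Corollary~\ref{cor:fixed} gives the conjectured bound in the setting of {\sf Mudag}, but by a different algorithm. We make no claim about {\sf Mudag} itself. That method is deterministic and practical, whereas Algorithm~\ref{alg:main} is randomized and has a very large absolute constant. We do not know whether a deterministic method with one vector per round attains \eqref{eq:bounds} for nonconvex $f_i$. For convex $f_i$, Algorithm~\ref{alg:convex} has neither drawback.

\appendix
\part*{Appendix}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

{\bf Network.} Let $h=\lfloor(\chi-6)/4\rfloor\ge1$ and $Q=\lfloor h(1+\frac12\ln\frac ML)\rfloor=\Omega(\chi\log\frac{2M}L)$. Define
\[
u_0=h,\qquad u_{k+1}=u_k+\lceil u_k/h\rceil,\qquad n=2u_Q.
\]
Since $u_{k+1}\le(1+2/h)u_k$, we have $n/u_0\le2\exp(2Q/h)\le15M/L$.

In round $q$, put $k=q\bmod Q$, $A=\{1,\dots,u_{k+1}\}$ and $B=\{u_k+1,\dots,n\}$. The graph is the union of the cliques on $A$ and $B$. For $x\in\R^n$, let $m_A$ be the mean of $x$ on $A$ and let $V_A=\sum_{i\in A}(x_i-m_A)^2$. Define $m_B$ and $V_B$ in the same way. Let $\mW(q)$ be the symmetric matrix with $x^\top\mW(q)x=\frac12(V_A+V_B)$. It is the average of two orthogonal projections, so $0\preceq\mW(q)\preceq\mI$.

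Summing $(m_A-m_B)^2\le2(x_i-m_A)^2+2(x_i-m_B)^2$ over $i\in A\cap B$ gives $|A\cap B|(m_A-m_B)^2\le2(V_A+V_B)$. Also $|A|\le(1+h)|A\cap B|$. Hence, if $\sum_ix_i=0$,
\[
\sum_ix_i^2\le\sum_i(x_i-m_B)^2\le V_A+|A|(m_A-m_B)^2+V_B\le(6+4h)\,x^\top\mW(q)x\le\chi\,x^\top\mW(q)x.
\]
Together with $0\preceq\mW(q)\preceq\mI$, this implies \eqref{eq:chi}.

{\bf Functions.} Let $\beta=(L-\mu)/30$ and
\[
f_i(x)=\frac\mu2\sqn x+\begin{cases}
\frac{\beta n}{2u_0}\big[(x_{[1]}-1)^2+\sum_{l\ge1}(x_{[2l]}-x_{[2l+1]})^2\big],&i\le u_0,\\
0,&u_0<i\le u_Q,\\
\beta\sum_{l\ge1}(x_{[2l-1]}-x_{[2l]})^2,&i>u_Q.
\end{cases}
\]
Each $f_i$ is convex, with smoothness constant at most $\mu+30\beta M/L\le M$. The average
\[
f(x)=\frac\mu2\sqn x+\frac\beta2\Big[(x_{[1]}-1)^2+\sum_{l\ge1}(x_{[l]}-x_{[l+1]})^2\Big]
\]
is $\mu$-strongly convex and $L$-smooth. Its minimizer is $x^*_{[l]}=\exp(-\theta l)$, where $\theta>0$ solves $2\cosh\theta=2+\mu/\beta$. Thus $\theta^2\le\mu/\beta=30/(\kappa-1)$.

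{\bf Progress.} We claim that after $q=mQ+k$ communication rounds, $0\le k<Q$, nodes $i\le u_k$ store only vectors supported on the first $2m+1$ coordinates, and the other nodes only vectors supported on the first $2m$. Local rounds preserve this, by the block structure of $f_i$ and $f_i^*$. In the next communication round, nodes $i>u_{k+1}$ hear only from nodes $i>u_k$. This gives the claim for $q+1$ when $k+1<Q$. When $k+1=Q$, it follows from $2m+1\le2(m+1)$.

So every output satisfies $\sqn{x_i-x^*}\ge\exp(-2\theta(2q/Q+1))\sqn{x^*}$. By Jensen's inequality, $\epsilon$-accuracy requires
\[
\frac{2\E q}Q+1\ge\frac1{2\theta}\ln\frac{\sqn{x^*}}\epsilon.
\]
The right side is at least $2$, so the communication bound follows. A local round adds at most one nonzero coordinate, and the same argument gives the computation bound.\qed

\section{Proof of Theorem~\ref{thm:convex}}\label{app:convex}

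For a state $(x,v)$ at time $t$, with $\tau=4N-t$, define
\[
\Phi=\frac N\tau\big(f(\bar x)-f^*\big)+\frac2{N^2}\sqn{\bar x+\tau\bar v-x^*}.
\]
Calls of $\Mix$ do not change $\Phi$. Strong convexity and $N^2\ge64\kappa$ give
\begin{equation}\label{eq:ends}
\Phi\le\tfrac5{16}\big(f(\bar x)-f^*\big)\ \text{ at }t=0,\qquad\Phi\ge f(\bar x)-f^*\ \text{ at }t=3N.
\end{equation}
Every step has $\frac14\le N/\tau'\le1$. In \eqref{eq:step}, the coefficient of $G$ is at most $s/4$ in absolute value, and $\gamma/\tau'\le1$. The next lemma does not need the $f_i$ to be convex.

\begin{lemma}\label{lem:step}
Consider a step \eqref{eq:step} in which only $G$ is random. Let $A\le f$ be an affine function with gradient $g=\E\bar G$, and let $D=f(\bar x)-A(\bar x)$. Then
\[
\E\Phi'-\Phi\le\frac N{\tau'}\Big[\gamma\big(f(\bar x^+)-A(\bar y)\big)-\frac{\gamma D}4+\frac{s^2}8\E\sqn{\bar G}\Big].
\]
\end{lemma}
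\begin{proof}
Let $z=\bar x+\tau\bar v$. By \eqref{eq:step}, $z'=\bar x'+\tau'\bar v'=z-\frac{N^3s}{4\tau\tau'}\bar G$. Since $\ip g{z-x^*}\ge A(z)-f^*$ and $N^3\le\tau^2\tau'$,
\[
\frac2{N^2}\big(\E\sqn{z'-x^*}-\sqn{z-x^*}\big)\le-\frac{N\gamma}{\tau\tau'}\,T\big(A(z)-f^*\big)+\frac N{\tau'}\cdot\frac{s^2}8\E\sqn{\bar G}.
\]
By convexity, $f(\bar x')\le(1-\gamma)f(\bar x)+\gamma f(\bar x^+)$. So the first term of $\Phi$ increases by at most
\[
\frac{N\gamma}{\tau\tau'}\Big[\tau\big(f(\bar x^+)-f^*\big)-(\tau-T)\big(f(\bar x)-f^*\big)\Big].
\]
Add the two bounds, and use $TA(z)=\tau A(\bar y)-(\tau-T)A(\bar x)$ and $\tau-T\ge N\ge\tau/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The update of $c$ preserves $\bar c=0$. Consider one iteration, and put $\pi=\norm{\mP y}$ and $g=\bar G$, which is the mean of $\g F(y)$. We apply Lemma~\ref{lem:step} to
\[
A(a)=\frac1n\sum_i\big[f_i(y_i)+\ip{\g f_i(y_i)}{a-y_i}\big].
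\]
Convexity and smoothness of the $f_i$ give $A\le f$ and
\[
\sqn{\g F(\bar x)-\g F(y)}\le2MD,\qquad f(\bar y)\le A(\bar y)+\tfrac M2\pi^2,\qquad\norm{\g f(\bar y)-g}\le M\pi.
\]
Therefore $f(\bar y-g)\le f(\bar y)-\frac12\sqn g+M\pi\norm g\le A(\bar y)-\frac14\sqn g+2M^2\pi^2$, and
\[
\Phi'-\Phi\le-\tfrac1{32}\sqn g-\tfrac1{16}D+2M^2\pi^2.
\]
Let $\delta=\delta(x,c)+\norm{\mP v}$ at the start of the iteration, and let $\delta'$ be the same quantity at its end. By \eqref{eq:mix},
\[
M\pi\le r\big(\norm{\mP x}+\norm{\mP v}\big)\le r\delta,\qquad\norm{\mP G}\le r\big(\sqrt{2D}+M^{-1}\norm{c-Z(\bar x)}\big).
\]
The new values satisfy $\norm{\mP x'}\le\pi+\norm{\mP G}$ and $\norm{\mP v'}\le r\norm{\mP v}+\norm{\mP G}$. Since $c'=\mP\g F(y)-\mP G$, we also have $\norm{c'-Z(\bar x')}\le M(\pi+\norm g)+\norm{\mP G}$. Hence
\[
\delta'\le3r\delta+3r\sqrt{2D}+\norm g,\qquad\delta'^2\le27r^2\delta^2+54r^2D+3\sqn g.
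\]
With $r=1/25$ we obtain $\Phi'+\delta'^2/100\le\Phi+\delta^2/200$. Chaining this over the epoch and using \eqref{eq:ends} shows that $\Psi$ is halved. An epoch uses $3N$ gradients and $9N$ calls of $\Mix_r$, and $\lceil\log_2(R^2/\epsilon)\rceil$ epochs suffice.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

In this section $C$ denotes absolute constants that {\em do not depend on $T_1$}.

\subsection{The Subroutines}

\begin{lemma}\label{lem:grad}
Let $a\in\R^d$ and $\rho=\norm{c-Z(a)}$. Then $\norm{\Grad_r(u,c)-\g f(\bar u)}\le\rho+2r\norm{u-a}$. If $\bar c=0$, then $\rho$ may be replaced by $r\rho/M$.
\end{lemma}
\begin{proof}
Let $u'=\Mix_r(u)$. The error is the image under the outer call of $\Mix_r$ of
\[
\big[\g F(u')-\g F(\bar u)\big]+\big[Z(\bar u)-Z(a)\big]+\big[Z(a)-c\big].
\]
The first bracket has norm at most $r\norm{\mP u}$. The second has zero mean, so its image has norm at most $r\norm{\bar u-a}$. The third has norm $\rho$, and has zero mean if $\bar c=0$.
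\end{proof}

\begin{lemma}\label{lem:prox}
Let $\lambda\ge1$ and $r\le1/(320\lambda^2)$. Suppose that $\norm{\Grad_r(u,c)-\g f(\bar u)}\le e+2r\norm{u-y}$ in every call made by $x^+=\Prox_r(y,\lambda,c)$. Let $g^*$ be the solution of $g^*=\g f(\bar y-\lambda g^*)$, and let $\sigma=\norm{g^*}$. Then
\[
\norm{x^+-y+\lambda g^*}\le\sigma/10+8\lambda e.
\]
\end{lemma}
\begin{proof}
On $(\R^d)^\cV$, the function $\varphi(u)=f(\bar u)+\frac1{2\lambda}\sqn{u-y}$ is $2$-smooth and $\lambda^{-1}$-strongly convex. Its gradient is $\g f(\bar u)+(u-y)/\lambda$, and its minimizer is $u^*=y-\lambda g^*$. Let
\[
V=\varphi(w)-\varphi(u^*)+\tfrac1{2\lambda}\sqn{z-u^*}.
\]
First suppose that $q=\g\varphi(u)$ in \eqref{eq:prox}. Then $\varphi(w')\le\varphi(u)-\frac14\sqn q$. Using $\alpha(z-u)=u-w$, we also get
\[
\frac{\sqn{z'-u^*}}{2\lambda}\le\frac{(1-\alpha)\sqn{z-u^*}+\alpha\sqn{u-u^*}}{2\lambda}-\alpha\ip q{u-u^*}-(1-\alpha)\ip q{u-w}+\frac{\sqn q}4.
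\]
Adding these and using strong convexity gives the classical bound $V'\le(1-\alpha)V$.

The function $\sqrt{\varphi-\varphi(u^*)}$ is $1$-Lipschitz. So an error of norm $e'$ in $q$ changes $\sqrt{V'}$ by at most $e'/2+\alpha^2\lambda e'=e'$. The points $w$ and $z$, and hence $u$, lie within $\sqrt V/\alpha$ of $u^*$. Thus $\norm{u-y}\le\lambda\sigma+\sqrt V/\alpha$. Since $2r/\alpha\le\alpha/4$,
\[
\sqrt{V'}\le(1-\alpha/4)\sqrt V+e+2r\lambda\sigma.
\]
Initially $V\le\frac32\lambda^2\sigma^2$. After $k$ iterations,
\[
\norm{w-u^*}\le\sqrt3\,\lambda^{3/2}\exp(-\alpha k/4)\,\sigma+16r\lambda^2\sigma+8\lambda e.
\]
For the chosen $k$, each of the first two terms is at most $\sigma/20$.
\end{proof}

\subsection{Blocks and Their Errors}

Fix one epoch, condition on its input $(x^0,c)$ with $\bar c=0$, and write $\delta_0=\delta(x^0,c)$. A {\em block} is a call of \textsc{Block}. Its level is $j$, its end time is $t_1$, and its children are the calls that it makes. Each block $S$ makes one step \eqref{eq:step} of its own. For this step let $\sigma$ be as in Lemma~\ref{lem:prox}, and put
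\[
g=\g f(\bar x^+),\qquad D=f(\bar x)-f(\bar x^+)-\ip g{\bar x-\bar x^+},\qquad K_S=\norm{x^+-y}+\norm G.
\]
Sums over $S$ run over calls of \textsc{Block}. In addition, for every $l>J$ we regard the whole epoch as the only block of level $l$, with all calls as its descendants.

For a block $B$ of level $1\le l\le J$, let $X_B$ be the sum of $K_S$ over $B$ and its descendants. Let $Y_B=X_B+\norm{\mP x}+\norm{\mP v}$, where $x$ and $v$ are taken just after line~\ref{ln:mix} of $B$. For the epoch, let $Y_B=\delta_0+\sum_SK_S$.

Blocks of the same level occupy disjoint time intervals. So each pair $(l,t)$ for which $c_{l,t}$ is defined belongs to a unique block $B$ of level $l$. For such a pair, put
\begin{gather*}
\rho_{l,t}=\begin{cases}\norm{c_{l,t}-Z(\bar b_{l,t})},&l\le J,\\ r_l\delta_0,&l>J,\end{cases}\\
e_{l,t}(u)=\rho_{l,t}+2r_l\norm{u-\bar b_{l,t}},\qquad\eta_{l,t}=\rho_{l,t}+72r_lT_l^2Y_B.
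\end{gather*}
By Lemma~\ref{lem:grad}, the error of $\Grad_{r_l}(u,c_{l,t})$ is at most $e_{l,t}(u)$. The quantity $\eta_{l,t}$ depends on later steps, and we use it only as a pathwise upper bound. Finally, define the total dissipation and the weighted total error by
\[
\cD=\E\sum_S(s^2\sigma^2+\gamma D),\qquad\Xi_l=\E\sum_t\eta_{l,t}^2,\qquad\cE=\sum_{l\ge1}T_{l-1}^6\,\Xi_l.
\]

\begin{lemma}\label{lem:drift}
Let the pair $(l,t)$ belong to the block $B$.
\begin{enumerate}
\item[(a)] We have $e_{l,t}(u)\le\eta_{l,t}$ if $u$ is the point $y$ or $x^+$ of a descendant with end time $t$, or a point $b_{l-1,t}$ of a child, or the value of $x$ at time $t$.
\item[(b)] We have $r_l(\norm{\mP x}+\norm{\mP v})\le\eta_{l,t}$ for every state of $B$ after its line~\ref{ln:mix} (for the epoch, every state). We also have $r_l\norm{\mP x^+}\le\eta_{l,t}$ for every descendant.
\end{enumerate}
\end{lemma}
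\begin{proof}
Let $B$ start at time $t_0$ and have length $H\le3T_l$. Let $(x_0,v_0)$ be its first state in the sense of (b), and put $Y=Y_B$ and $a_t=\bar x_0+(t-t_0)\bar v_0$.

A step $S$ changes $v$ by at most $sK_S$. It replaces $x$ by $x+sv$ plus a vector of norm at most $K_S$. A call of $\Mix$ does not increase the distance to a point of $\R^d$. So a state $(x,v)$ at time $t'$ satisfies
\[
\norm{v-\bar v_0}\le HY,\qquad\norm{x-a_{t'}}\le Y+(t'-t_0)HY.
\]
It follows that the points $y$, $x^+$ and $\tilde x$ of a descendant with end time $t$ lie within $3H^2Y$ of $a_t$. Since $a_t$ is affine in $t$, so does the point $b_{l-1,t}$ of a child. Moreover, $\norm{\bar b_{l,t}-a_t}\le Y$. Both claims follow from $4H^2\le36T_l^2$.
\end{proof}

\begin{lemma}\label{lem:unbiased}
Consider a block of level $j$ with end time $t$, and condition on everything that precedes the draw of its $\Lambda$. Then
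\begin{equation}\label{eq:var}
\E G=g,\qquad\E\sqn{G-g}\le8\sum_{l>j}T_{l-1}^2\,e_{l,t}(x^+)^2.
\end{equation}
Consequently, writing $e_S=e_{j+1,t}(y)$, we have without conditioning
\begin{equation}\label{eq:err}
\E\sum_Ss^2\big(\lambda^2e_S^2+\sqn{G-g}\big)\le17\cE.
\end{equation}
\end{lemma}
\begin{proof}
The vectors $G_l$ are computed in increasing order of $l$. So, under the conditioning, the rounds used for $G_l$ and its value are the same for all outcomes with $\Lambda\ge l$, and we may treat $G_l$ as fixed. Put $e_l=e_{l,t}(x^+)$, so that $\norm{G_l-g}\le e_l$. For $l>J$, $e_l$ is $r_l$ times a quantity that does not depend on $l$. We have
\[
G-g=(G_{j+1}-g)+\sum_{l\ge j+2}\mathbf 1_{\{\Lambda\ge l\}}T_{l-2}(G_l-G_{l-1}).
\]
The $l$-th term has $L^2$ norm at most $T_{l-2}^{1/2}(e_l+e_{l-1})$. So the series converges in $L^2$, its expectation telescopes to $\lim_lG_l-g=0$, and its $L^2$ norm is at most $2\sum_{l>j}T_{l-1}^{1/2}e_l$. The Cauchy--Schwarz inequality and $\sum_{l\ge0}T_l^{-1}\le2$ give \eqref{eq:var}.

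For \eqref{eq:err}, apply Lemma~\ref{lem:drift}(a), and note that blocks of one level have distinct end times. Since $s_j^2\lambda_j^2\le T_j^6$, the terms with $e_S$ contribute at most $\sum_jT_j^6\Xi_{j+1}\le\cE$. The other terms contribute at most
\[
8\sum_jT_j^2\sum_{l>j}T_{l-1}^2\Xi_l\le16\sum_lT_{l-1}^4\Xi_l\le16\cE.\qedhere
\]
\end{proof}

There are finitely many blocks. By \eqref{eq:var}, Lipschitz continuity and induction, all iterates and all $K_S$ have finite second moments. Hence $\cD$ and $\cE$ are finite.

For large $T_1$ we have $r_{j+1}\le1/(320\lambda_j^2)$. So Lemma~\ref{lem:prox} applies in every block with $e=e_S$. Since $\g f$ is $1$-Lipschitz, it gives
\begin{equation}\label{eq:omega}
\norm{x^+-y+\lambda g^*}\le\omega,\qquad\norm{g-g^*}\le\omega,\qquad\text{where }\omega=\sigma/10+8\lambda e_S.
\end{equation}

\subsection{Descent and the Accuracy of the Guides}

\begin{lemma}\label{lem:descent}
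The output $x$ of the epoch satisfies
\[
\E f(\bar x)-f^*+\tfrac1{16}\cD\le\tfrac5{16}\big(f(\bar x^0)-f^*\big)+C\cE.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:step} conditionally to each step, with $A$ the tangent of $f$ at $\bar x^+$. This is allowed because $\E G=g$. Then $f(\bar x^+)-A(\bar y)=\ip g{\bar x^+-\bar y}$ and $\E\sqn{\bar G}\le\sqn g+\E\sqn{G-g}$. By \eqref{eq:omega}, $\lambda\ge1$ and $\gamma\lambda=s^2$,
\begin{align*}
\gamma\ip g{\bar x^+-\bar y}+\tfrac{s^2}8\sqn g
&\le s^2\big(-\sigma^2+2\sigma\omega+\omega^2\big)+\tfrac{s^2}8(\sigma+\omega)^2\\
&=s^2\big(\tfrac98(\sigma+\omega)^2-2\sigma^2\big)\le-\tfrac12s^2\sigma^2+Cs^2\lambda^2e_S^2.
\end{align*}
The last inequality uses $(a+b)^2\le1.1a^2+11b^2$ and $\frac98\cdot1.1^3<\frac32$. Hence
\[
\E\Phi'-\Phi\le-\tfrac1{16}(s^2\sigma^2+\gamma D)+Cs^2\big(\lambda^2e_S^2+\E\sqn{G-g}\big).
\]
Sum over the steps, and use \eqref{eq:ends} and \eqref{eq:err}.
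\end{proof}

The next lemma is the reason why few anchors suffice.

\begin{lemma}\label{lem:interp}
In a block of level $1\le l\le J$, let $\iota_t=\norm{\g f(\bar b_{l,t})-\g f(\bar b_{l,\hat t})}$ for $t_0+s<t\le t_1$. Then
\[
\sum_t\iota_t^2\le T_l^{-1/4}\gamma D.
\]
\end{lemma}
\begin{proof}
Consider the convex function $\phi(\theta)=f(\bar x+\theta(\bar x^+-\bar x))$. The point $\bar b_{l,t}$ corresponds to $\theta_t=(t-t_0)/T$. Cocoercivity of $\g f$ gives
\[
\iota_t^2\le(\theta_{\hat t}-\theta_t)\big(\phi'(\theta_{\hat t})-\phi'(\theta_t)\big)\le\frac pT\big(\phi'(\theta_{\hat t})-\phi'(\theta_{\hat t-p})\big).
\]
Each anchor serves $p$ values of $t$, so the sum telescopes to $\sum_t\iota_t^2\le\frac{p^2}T(\phi'(1)-\phi'(\gamma))$. On the other hand,
\[
D=\int_0^1\big(\phi'(1)-\phi'(\theta)\big)\,d\theta\ge\gamma\big(\phi'(1)-\phi'(\gamma)\big).
\]
Finally, $p^2/(\gamma^2T)=p^2T/s^2=T^{-1/4}$.
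\end{proof}

\begin{lemma}\label{lem:guide}
For every $l\ge1$,
\[
\Xi_l\le CT_l^{-1/4}(\cD+\cE+\delta_0^2)+CT_l\,\Xi_{l+1}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:omega}, $K_S^2\le C(\lambda^2\sigma^2+\lambda^2e_S^2+\sqn{G-g})$. Since $s\ge1$ and $\lambda_j\le T_j^2$, inequality \eqref{eq:err} gives
\begin{equation}\label{eq:kick}
\E\sum_{S\text{ of level}\le l}K_S^2\le C(T_l^4\cD+\cE).
\end{equation}

Suppose first that $l>J$. Then $\eta_{l,t}\le73T_l^{-4}Y_B$. There are at most $3T_l$ times $t$ and at most $3T_l$ steps. So $\Xi_l\le CT_l^{-6}(\delta_0^2+\E\sum_SK_S^2)$, and \eqref{eq:kick} gives the claim.

Now let $l\le J$, and let $(l,t)$ belong to $B$. Writing $b_t=b_{l,t}$, we have
\[
c_{l,t}-Z(\bar b_t)=\big[\g F(b_t)-\g F(\bar b_t)\big]+\big[\g f(\bar b_t)-\g f(\bar b_{\hat t})\big]+\big[\g f(\bar b_{\hat t})-h_{\hat t}\big].
\]
We apply Lemma~\ref{lem:drift} to the parent of $B$. The point $b_t$ is a convex combination of two outputs of $\Mix_{r_{l+1}}$. So, by \eqref{eq:mix} and part (b), the first bracket has norm at most $M\norm{\mP b_t}\le\eta_{l+1,\hat t}$. The second has norm $\iota_t$. By part (a), the third has norm at most $\eta_{l+1,\hat t}$. Part (b) and \eqref{eq:mix} also give $Y_B\le X_B+\eta_{l+1,\hat t}$. Therefore
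\[
\eta_{l,t}\le\iota_t+C\eta_{l+1,\hat t}+CT_l^{-4}X_B.
\]
Square this and sum over $t$ and $B$. A block $B$ contains at most $T_l$ times and at most $T_l$ steps, and each anchor is used at most $T_l$ times. With Lemma~\ref{lem:interp} we obtain
\[
\Xi_l\le CT_l^{-1/4}\cD+CT_l\,\Xi_{l+1}+CT_l^{-6}\,\E\sum_{S\text{ of level}\le l}K_S^2,
\]
and \eqref{eq:kick} completes the proof.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Convergence.} Multiply the inequality of Lemma~\ref{lem:guide} by $T_{l-1}^6\le T_l^{3/16}$ and sum over $l$. This gives
\[
\cE\le CT_1^{-1/16}(\cD+\cE+\delta_0^2)+CT_1^{-4}\cE.
\]
Since $\cE$ is finite, for large $T_1$ we conclude that
\begin{equation}\label{eq:final}
\cE\le CT_1^{-1/16}(\cD+\delta_0^2).
\end{equation}

Let $x$ be the point before line~\ref{ln:sync}, and let $(x',c')$ be the output of the epoch. Then $\bar x'=\bar x$, $\bar c'=0$ and
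\[
c'-Z(\bar x)=\big[\g F(x')-\g F(\bar x)\big]-\big[\Grad_{r_{J+1}}(x,c)-\g f(\bar x)\big].
\]
By Lemma~\ref{lem:drift}, $\norm{\mP x'}$ and the norms of both brackets are at most $\eta_{J+1,3N}$. Thus $\E\,\delta(x',c')^2\le9\cE$. Together with Lemma~\ref{lem:descent} and \eqref{eq:final}, this yields
\[
\E\Psi(x',c')\le\tfrac5{16}\big(f(\bar x^0)-f^*\big)-\tfrac1{16}\cD+CT_1^{-1/16}(\cD+\delta_0^2).
\]
Fix $T_1$ so large that the earlier requirements hold and $CT_1^{-1/16}\le1/200$. Then $\E\Psi(x',c')\le\frac12\Psi(x^0,c)$. Hence $\lceil\log_2(R^2/\epsilon)\rceil$ epochs give an $\epsilon$-accurate output.

{\bf Cost.} From now on $T_1$ is an absolute constant. Let a {\em unit} be one gradient evaluation per node together with $\chi\log(2M)$ communication rounds. A call of $\Mix_{r_l}$ or $\Grad_{r_l}$, including the evaluation of its shift, costs $\cO(\log T_l)$ units.

A block of level $j$, apart from its children, makes $\cO(T_j^{7/8}\log(2T_j))$ such calls with $l=j+1$. Indeed, $\sqrt{\lambda_j}=T_j^{7/8}$, and there are at most $T_j^{7/8}$ anchors. The expected cost of its vectors $G_l$ with $l\ge j+2$ is $\cO(\sum_{l\ge2}T_{l-2}^{-1}\log T_l)=\cO(1)$. There are at most $3N/T_j$ blocks of level $j$. Line~\ref{ln:sync} costs $\cO(\log T_{J+1})=\cO(N)$ units. So the expected cost of an epoch is
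\[
\cO\Big(N+N\sum_{j\ge0}T_j^{-1/8}\log(2T_j)\log T_{j+1}\Big)=\cO(N)=\cO(\sqrt\kappa)
\]
units. Restoring $L$ gives \eqref{eq:bounds}.
\end{proof}

\end{document}
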